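# A short proof of the Bessis–Corran Garside structure for the braid group of $G(e,e,r)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a monoid defined by relations $s_1s_2=s_2s_3=\dots=s_ds_1$ is Garside whenever the directed graph formed by its relations satisfies three elementary conditions. For the Bessis–Corran presentation, these conditions reduce to observations about intervals of integers. We then identify the group by rotating one copy of the band generators of the ordinary braid group. This gives a short, computer-free proof of the Bessis–Corran theorem.

## 1. Introduction

A monoid with a finite homogeneous presentation is *Garside* if it is cancellative, left and right divisibility are lattice orders, and it has a *Garside element*: an element whose left and right divisors coincide and generate the monoid. By Ore's theorem, such a monoid embeds in the group with the same presentation, which is its group of fractions [DP].

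Fix $e\ge2$ and $r=n+1\ge2$. (The case $e=1$ is settled in the final remark.) Let $M$ be the monoid generated by

- the *spokes* $x_p$, for $p\in\mathbb Z$, where $x_{p+en}$ and $x_p$ denote the same generator;
- the *chords* $y_{pq}$, for integers $p<q<p+n$, where $y_{p+n,q+n}$ and $y_{pq}$ denote the same generator.

The relations are listed below. In each of them, those of $p,q,k,l$ that occur satisfy $p<q<k<l<p+n$.

$$
\begin{array}{ll}
\text{(R1)}& y_{pq}\,y_{kl}=y_{kl}\,y_{pq}\\
\text{(R2)}& y_{pl}\,y_{qk}=y_{qk}\,y_{pl}\\
\text{(R3)}& y_{pq}\,y_{qk}=y_{qk}\,y_{pk}=y_{pk}\,y_{pq}\\
\text{(R4)}& y_{pq}\,x_k=x_k\,y_{pq}\\
\text{(R5)}& y_{pq}\,x_q=x_q\,x_p=x_p\,y_{pq}\\
\text{(R6)}& x_p\,x_{p-n}=x_{p-n}\,x_{p-2n}=\dots=x_{p-(e-1)n}\,x_p
\end{array}
$$

This is exactly the presentation $(\mathcal R_1)$–$(\mathcal R_6)$ of [BC1]. For $0\le p,q<n$, the dictionary is $a_p^{(i)}=x_{p+in}$, with $a_{pq}=y_{pq}$ if $p<q$ and $a_{pq}=y_{p,q+n}$ if $p>q$.

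**Theorem 1** (Bessis–Corran). *The monoid $M$ is Garside, and the least common multiple of its generators,*
$$\Delta=x_nx_0\,y_{01}y_{12}\cdots y_{n-2,n-1},$$
*is a Garside element. The group of fractions of $M$ is the braid group $B$ of $G(e,e,r)$, and the natural map $B\to G(e,e,r)$ sends the generators of $M$ to reflections.*

### Previous proofs

The original proof [BC1] adds six families of relations and checks Dehornoy's completeness condition on triples of generators by computer. It then identifies the group by a long calculation.

The simplest proof I know of in the literature is the second proof of Bessis and Corran [BC2]. It constructs a lattice of noncrossing partitions of three kinds, with a Kreweras complement and a compatible map to $B$. It identifies this lattice with an interval of $G(e,e,r)$ for reflection length, which yields a Garside monoid. Finally it proves transitivity of the Hurwitz action in order to recover the quadratic presentation.

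Bessis [Be] extends the theorem to well-generated reflection groups, but relies on [BC2] for the lattice property in type $(e,e,r)$. Corran–Picantin [CP] and Neaime [N] construct other Garside monoids for $B$.

### What is new

The main new result is Theorem 2, a criterion for the Garside property that is read directly from a presentation. We prove it from scratch in Section 2. To apply it, we need only know which letters follow a given letter in the relations (Section 3). This replaces the check on triples in [BC1]. It also replaces the complement calculus, the study of reflection length and the Hurwitz transitivity theorem in [BC2].

In Section 4 we construct the rotation $x_p\mapsto x_{p+1}$ as an automorphism of $B$ first, and use it to *define* the generators in $B$. Every relation is then a rotation of a known one.

Apart from Ore's theorem, we use two outside results, both also used in [BC1] and both stated in Section 4. They are the Broué–Malle–Rouquier presentation of $B$, and the fact that the band generators of the ordinary braid group satisfy the Birman–Ko–Lee relations.

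### Credit for ideas

The directed graph below is essentially the cycle graph of Mühle and Ripoll [MR], who relate connectivity to Hurwitz transitivity. Chains, flats and condition (C1) are modelled on exceptional sequences, perpendicular categories and Serre duality; see [IT] for the link with noncrossing partitions. Lemma 5 adapts the classical construction of the greatest simple divisor, as in [Mi]. The partitions in Section 3 are unrolled versions of the coatoms of the lattice in [BC2]. Lemma 7 and the automorphism $\theta$ come from [CP], and are reproved here. The rotation appears in [BC1] as an automorphism of $M$.

## 2. A criterion for the Garside property

In this section $T$ is any finite set, and $M$ is a monoid generated by $T$ with defining relations of the form
$$s_1s_2=s_2s_3=\dots=s_ds_1\qquad(d\ge2,\ \ s_1,\dots,s_d\in T\text{ distinct}).$$
We call $(s_1,\dots,s_d)$ a *cycle*. Draw an arrow $s\to t$ whenever $st$ is one of the words in a relation.

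Put $s^\perp=\{t\in T: s\to t\}$. A *flat* is a set of the form $X^\perp=\bigcap_{s\in X}s^\perp$, with $X\subseteq T$. Intersections of flats are flats. So are $T=\varnothing^\perp$ and, since $s\notin s^\perp$, the set $\varnothing=T^\perp$.

**Theorem 2.** *Suppose that:*

- **(C1)** *there is a permutation $\varphi$ of $T$ such that $s\to t\iff t\to\varphi(s)$;*
- **(C2)** *if $s^\perp$ contains two cyclically consecutive letters of a cycle, it contains the whole cycle;*
- **(C3)** *every nonempty flat induces a connected subgraph, ignoring directions.*

*Then $M$ is Garside, and the least common multiple of $T$ is a Garside element.*

Write $v\preccurlyeq m$ if $m\in vM$, and put $D(m)=\{s\in T:s\preccurlyeq m\}$. For a flat $F$, write
$$F_s=F\cap s^\perp,\qquad F_{st}=F\cap s^\perp\cap t^\perp.$$
A *move* replaces a subword $st$ by another word $s't'$ of the same relation. For such a move and every flat $F$,
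$$
s,t\in F\iff s',t'\in F,\qquad\text{and}\qquad F_{st}=F_{s't'}. \tag{1}
$$
The first assertion follows from (C2). The second follows from the first, because (C1) gives
$$u\in s^\perp\cap t^\perp\iff s,t\in\varphi^{-1}(u)^\perp.$$

A *chain* is a word $s_1\cdots s_k$ with $s_i\to s_j$ for all $i<j$. Its letters are distinct. A chain with letters in a flat $F$ is *$F$-complete* if appending a letter of $F$ on the right never gives a chain. Every chain in $F$ extends on the right to an $F$-complete one. If $F\ne\varnothing$, the $F$-complete chains are the words $sw$ with $s\in F$ and $w$ an $F_s$-complete chain.

**Lemma 3.** *For each flat $F$, the $F$-complete chains are exactly the words representing a single element $\delta_F\in M$.*

*Proof.* Use induction on $|F|$, starting with $\delta_\varnothing=1$.

Moves preserve the set of $F$-complete chains. This follows from (1) for a move involving the first letter, and from the induction hypothesis for any other move.

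It remains to show that $s\delta_{F_s}$ is independent of $s\in F$. By (C3), it suffices to compare $s,t\in F$ with $s\to t$. There is a move from $st$ to a word $tu$. By (1), $u\in F_t$ and
$$s\,\delta_{F_s}=st\,\delta_{F_{st}}=tu\,\delta_{F_{tu}}=t\,\delta_{F_t}.\qquad\square$$

For flats $E,F$, a letter $s$ and $v\in M$, Lemma 3 immediately gives
$$
\delta_F=sv\iff s\in F\text{ and }v=\delta_{F_s}, \tag{2}
$$
$$
D(\delta_F)=F,\qquad\text{and}\qquad E\subseteq F\implies\delta_E\preccurlyeq\delta_F. \tag{3}
$$
Put $\Delta=\delta_T$.

**Lemma 4.** *The left and right divisors of $\Delta$ coincide and include $T$. Every chain represents an element $\delta_F$. Every element of $M$ left-divides a power of $\Delta$.*

*Proof.* Every chain extends to a $T$-complete one. Hence chains, and in particular letters, represent left divisors of $\Delta$. Also, the words for $\Delta$ are exactly the chains of maximum length.

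By (C1), a word $sw$ is a chain if and only if $w\varphi(s)$ is a chain. Therefore
$$\Delta=sv\iff\Delta=v\varphi(s).$$
Transferring letters one at a time from one end to the other shows that the left and right divisors of $\Delta$ coincide. By repeated use of (2), every right divisor is some $\delta_F$. This proves the first two assertions.

Writing $\Delta=sv$, we get $s\Delta=sv\varphi(s)=\Delta\varphi(s)$. So if $m\preccurlyeq\Delta^k$, then
$$sm\preccurlyeq s\Delta^k=\Delta^k\varphi^k(s)\preccurlyeq\Delta^{k+1}.$$
The last assertion follows by induction on length. $\square$

**Lemma 5.** *The monoid $M$ is left cancellative. For every $m\in M$, the set $D(m)$ is a flat and $\delta_{D(m)}\preccurlyeq m$.*

*Proof.* We prove the following statement by induction on the length of $m$.

> $(*)$ The set $D(m)$ is a flat, and there is $z\in M$ with $m=\delta_{D(m)}z$ such that every factorisation $m=sv$ with $s\in T$ satisfies $D(v)_s=D(m)_s$ and $v=\delta_{D(m)_s}z$.

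The last equation shows that $m$ and $s$ determine $v$. So $(*)$ implies the lemma, and in the induction step we may cancel on the left in elements shorter than $m$. The case $m=1$ is trivial.

Let $m\ne1$. To a factorisation $m=sv$, attach the pair $(h,z)$ defined by
$$h=s\,\delta_{D(v)_s},\qquad v=\delta_{D(v)_s}\,z.$$
The element $z$ exists by (3) and the induction hypothesis, and it is unique by cancellation. Clearly $m=hz$.

We claim that $(h,z)$ depends only on $m$. Every word for $m$ gives a factorisation, and only a move involving the first letter can change that factorisation. So suppose that $v=tw$ and that the move replaces $st$ by $s't'$. Then $t\in D(v)_s$, and $D(v)_t=D(w)_t$ by $(*)$ for $v$. By (2),
$$\delta_{D(v)_s}=t\,\delta_{D(v)_{st}}=t\,\delta_{D(w)_{st}}.$$
Substituting, and cancelling $t$ in $v$, we get
$$h=st\,\delta_{D(w)_{st}},\qquad w=\delta_{D(w)_{st}}\,z.$$
These equations determine $(h,z)$. By (1), they are unchanged when $st$ is replaced by $s't'$. This proves the claim.

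The element $h$ is represented by a chain, so $h=\delta_F$ for some flat $F$ by Lemma 4. We have $h\preccurlyeq m$, and by the claim every $s\in D(m)$ left-divides $h$. Hence $D(m)=D(h)=F$. Finally, applying (2) and (3) to $\delta_F=s\,\delta_{D(v)_s}$ gives $D(v)_s=F_s$. This proves $(*)$. $\square$

*Proof of Theorem 2.* We first show that any $v,w\in M$ have a greatest common left divisor $v\wedge w$, by induction on the length of $v$. Let $F$ be the flat $D(v)\cap D(w)$. If $F=\varnothing$, then $v\wedge w=1$.

Otherwise, Lemma 5 and (3) let us write $v=\delta_Fv'$ and $w=\delta_Fw'$. Then $g=\delta_F(v'\wedge w')$ is a common left divisor. Any nontrivial common left divisor has the form $sm$ with $s\in F$. Cancelling $s$ gives
$$m\preccurlyeq(\delta_{F_s}v')\wedge(\delta_{F_s}w').$$
The gcd on the right exists by induction. It is left-divisible by $\delta_{F_s}$, so by cancellation it equals $\delta_{F_s}(v'\wedge w')$. Thus $sm\preccurlyeq g$, and $g=v\wedge w$.

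Any two elements have a common multiple by Lemma 4. The gcd of two common multiples is again a common multiple, so a shortest one is the least. Thus $\preccurlyeq$ is a lattice order. By Lemma 5, $D(m)=T$ implies $\Delta\preccurlyeq m$, so $\Delta$ is the lcm of $T$.

Reversing all the relations reverses all the arrows. This replaces $s^\perp$ by $\{t:t\to s\}=\varphi^{-1}(s)^\perp$, so the flats are unchanged and (C1)–(C3) still hold, with $\varphi^{-1}$ in place of $\varphi$. Hence $M$ is also right cancellative, and right divisibility is a lattice order. The lcm of $T$ on this side is again represented by the chains of maximum length, so it is $\Delta$. By Lemma 4, $\Delta$ is a Garside element. $\square$

## 3. The Bessis–Corran monoid satisfies the criterion

We return to (R1)–(R6), which have the form required in Section 2. Write $y_{p\infty}=x_p$. Every generator is then some $y_{pq}$, with two *ends* $p,q\in\mathbb Z\cup\{\infty\}$. Half-open intervals such as $[k,l)$ denote sets of integers.

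To each generator $a$ we attach a partition $\pi_a$ of $\mathbb Z\cup\{\infty\}$. Its finite blocks are the intervals
$$
\begin{array}{lll}
[k,l)+jn, & j\in\mathbb Z, &\text{if $a$ is the chord }y_{kl},\\[2pt]
[k-n,k)+jn,\quad & j\in\mathbb Z\setminus e\mathbb Z,\quad &\text{if $a$ is the spoke }x_k.
\end{array}
$$
All remaining points, including $\infty$, form one further block.

**Lemma 6.** *We have $a\to y_{pq}$ if and only if $p$ and $q$ lie in the same block of $\pi_a$. Here $q=\infty$ is allowed.*

*Proof.* We read the arrows off the relations. The spoke $x_k$ is followed by

- $x_p$ with $k-n\le p<k$, in (R6) if $p=k-n$ and in (R5) otherwise;
- $y_{pq}$ with $k-n\le p<q<k$, in (R5) if $p=k-n$ and in (R4) otherwise.

This is the assertion for $x_k$. Indeed, chords are unchanged by a shift by $n$, and since $e\ge2$ no chord joins two different intervals $[k-n,k)+jn$ with $j\in e\mathbb Z$.

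The chord $y_{kl}$ is followed by the generators below and their shifts by multiples of $n$:

- $y_{pq}$ with $k\le p<q<l$, in (R3) if $p=k$ and in (R2) otherwise;
- $x_p$ with $l\le p<k+n$, in (R5) if $p=l$ and in (R4) otherwise;
- $y_{pq}$ with $l\le p<q<k+n$, in (R3) if $p=l$ and in (R1) otherwise;
- $y_{pq}$ with $p<k<l\le q<p+n$, in (R3) if $q=l$ and in (R2) otherwise.

The first family consists of the generators with both ends in one finite block. The other three together consist of the generators with no end in a finite block. $\square$

### Condition (C1)

Lemma 6 and the lists in its proof can be restated as follows, with all indices finite:
$$
\begin{array}{lcl}
x_k\to x_p&\iff& k-p\in\{1,\dots,n\}+en\mathbb Z,\\
x_k\to y_{pq}&\iff& k\notin(p,q]+n\mathbb Z,\\
y_{pq}\to x_k&\iff& k\notin[p,q)+n\mathbb Z,\\
y_{kl}\to y_{pq}&\iff&\text{the arcs }[k-\tfrac12,\,l-\tfrac12]\text{ and }[p,q]\text{ of }\mathbb R/n\mathbb Z\text{ are nested or disjoint.}
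\end{array}
$$
Let $\varphi$ subtract $n+1$ from all indices, so that $\varphi(x_k)=x_{k-n-1}$ and $\varphi(y_{pq})=y_{p-1,q-1}$. We compare the conditions for $a\to b$ and $b\to\varphi(a)$.

For two spokes, $k-p$ is replaced by $n+1-(k-p)$, which preserves the first condition. For a spoke and a chord, in either order, the two conditions agree because $(p,q]=[p,q)+1$. For two chords, both arcs are rotated by $-\frac12$. So (C1) holds.

### Condition (C2)

There is nothing to prove for (R1), (R2) and (R4), whose cycles have two letters. The letters of (R3) or (R5) are the three sides of a triangle with vertices in $\mathbb Z\cup\{\infty\}$. If two sides lie in $a^\perp$, then all three vertices lie in one block of $\pi_a$, so the third side lies in $a^\perp$.

For (R6), suppose that $x_p,x_{p-n}\in a^\perp$. Since $e\ge2$, the first line of the table shows that $a$ is not a spoke. The third line then gives $x_{p+jn}\in a^\perp$ for every $j$.

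### Condition (C3)

Let $F=X^\perp$ be a flat with at least two elements. Write $p\sim q$ if $p$ and $q$ lie in the same block of $\pi_a$ for every $a\in X$. This is an equivalence relation, and $y_{pq}\in F$ if and only if $p\sim q$.

Every block of $\pi_a$ not containing $\infty$ is an interval of at most $n$ integers. This has two consequences.

**(i)** *If $p\sim p+n$, then $p\sim\infty$.*

**(ii)** *If $p\sim q$ and $k\sim l$, where $p<k<q<\infty$ and $l\notin[p,q]$, then $p\sim k$.* Indeed, if $p$ and $k$ were in different blocks of some $\pi_a$, one of these blocks would be an interval. But an interval containing $p,q$ contains $k$, and an interval containing $k,l$ contains $p$ or $q$.

*Suppose first that $F$ contains a chord.* Choose one, $c=y_{pq}$, with $q-p$ minimal. We connect any other $b\in F$ to $c$.

No end of $b$ lies strictly between $p$ and $q$ modulo $n$. Otherwise, after shifting $p$ and $q$ by a multiple of $n$, the generator $b$ has ends $k,l$ with $p<k<q$. If $l\in[p,q]$, then $b$ is a shorter chord in $F$. If not, $y_{pk}$ is a shorter chord in $F$ by (ii).

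There remain three possibilities.

- If $b$ has no end congruent to $p$ modulo $n$, then $c\to b$ by Lemma 6.
- If $b$ has no end congruent to $q$ modulo $n$, then $y_{p+1,q+1}\to b$ by Lemma 6, so $b\to c$ by (C1).
- Otherwise $b=y_{q,p+n}$. Then $p\sim q\sim p+n$, so $x_q\in F$ by (i), and $c\to x_q\to b$ by (R5).

*Suppose now that $F$ contains no chord.* Then $F$ contains no pair $x_p,x_q$ with $p<q<p+n$, since this would give $p\sim\infty\sim q$. Any two distinct spokes in a set $x_k^\perp$ form such a pair, so $X$ contains no spoke. Hence $F$ is invariant under $x_p\mapsto x_{p+n}$. All its indices are then congruent modulo $n$, as otherwise a shift would produce a forbidden pair. So $F$ is a single cycle (R6), which is connected.

This proves (C3). By Theorem 2, $M$ is Garside and the lcm $\Delta$ of its generators is a Garside element.

To compute $\Delta$, note that $\{x_n,x_0\}^\perp$ consists of the chords $y_{pq}$ with $0\le p<q<n$. Intersecting successively with $y_{01}^\perp,y_{12}^\perp,\dots$ removes those with $p=0$, then those with $p=1$, and so on. Since $x_n\to x_0$, the word $x_nx_0y_{01}\cdots y_{n-2,n-1}$ is a $T$-complete chain, and therefore represents $\Delta$.

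## 4. The group of fractions is the braid group

Two elements $a,b$ of a group *braid* if $aba=bab$. Call a sequence of elements an *Artin sequence* if neighbouring terms braid and all other pairs commute. We use the following two results.

**The presentation of $B$** ([BMR]; see also [CP, §1.2]). The group $B$ is generated by elements $t_0,t_1,\sigma_1,\dots,\sigma_{n-1}$, which map to reflections in $G(e,e,n+1)$, with the following defining relations.

- **(B1)** $(t_i,\sigma_1,\dots,\sigma_{n-1})$ is an Artin sequence for $i=0,1$.
- **(B2)** $t_1t_0t_1\cdots=t_0t_1t_0\cdots$, with $e$ factors on each side.
- **(B3)** If $n\ge2$, then $\gamma=t_1t_0$ commutes with $\omega=\sigma_1\gamma\sigma_1$.

**The band relations** ([BKL, Proposition 2.1], with words read backwards). If $(b_0,\dots,b_{n-1})$ is an Artin sequence, then the elements
$$b_{ij}=(b_{i+1}\cdots b_{j-1})^{-1}\,b_i\,(b_{i+1}\cdots b_{j-1})\qquad(0\le i<j\le n)$$
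satisfy the equations (R1)–(R3), with $b$ in place of $y$, for all increasing indices in $\{0,\dots,n\}$.

**Lemma 7.** *Let $t_0,t_1,\sigma_1,\dots,\sigma_{n-1}$ be elements of a group satisfying (B1). Put $\gamma=t_1t_0$, and define $t_i$ for all $i\in\mathbb Z$ by $t_{i+1}t_i=\gamma$. Then $\gamma t_i\gamma^{-1}=t_{i+2}$, and:*

1. *(B2) holds if and only if $t_{i+e}=t_i$ for all $i$.*
2. *For $n\ge2$, (B3) holds if and only if $\sigma_1$ braids with every $t_i$. In that case $\omega t_i\omega^{-1}=t_{i+1}$.*

*Proof.* We have $\gamma t_i=t_{i+2}t_{i+1}t_i=t_{i+2}\gamma$. Note also that a solution of the recurrence $t_{i+1}t_i=\gamma$ is determined by any one of its terms.

Grouping factors in pairs shows that the alternating product $t_1t_0t_1\cdots$ of length $k$ equals $t_kt_{k-1}\cdots t_1$. So (B2) reads $t_e\,t_{e-1}\cdots t_1=t_0\,t_{e-1}\cdots t_1$, that is, $t_e=t_0$. This proves part 1.

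For part 2, write $\sigma=\sigma_1$ and consider the three elements
$$\omega t_i=\sigma t_{i+1}(t_i\sigma t_i),\qquad \sigma t_{i+1}\sigma t_i\sigma,\qquad t_{i+1}\omega=(t_{i+1}\sigma t_{i+1})t_i\sigma.$$
The first two are equal exactly when $\sigma$ braids with $t_i$. The last two are equal exactly when $\sigma$ braids with $t_{i+1}$.

If $\sigma$ braids with every $t_i$, then $\omega t_i\omega^{-1}=t_{i+1}$ for all $i$. Hence $\omega\gamma\omega^{-1}=t_2t_1=\gamma$.

Conversely, assume (B3). The sequences $(\omega t_i\omega^{-1})$ and $(t_{i+1})$ then satisfy the same recurrence. They agree at $i=0$ by (B1), so they agree everywhere. Thus the first and third displayed elements are always equal, and $\sigma$ braids with $t_i$ if and only if it braids with $t_{i+1}$. It therefore braids with all of them. $\square$

Let $G$ be the group presented by (R1)–(R6), that is, the group of fractions of $M$.

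### A surjection $f:B\to G$

A relation $ab=bc=ca$ implies $aba=bca=bab$. So (R1), (R3), (R4) and (R5) show that $(x_{in},y_{01},\dots,y_{n-2,n-1})$ is an Artin sequence in $G$ for every $i$. The sequence $(x_{in})$ is $e$-periodic, and $x_{(i+1)n}x_{in}$ is independent of $i$ by (R6). Lemma 7 therefore gives a homomorphism
$$f:B\to G,\qquad t_i\mapsto x_{in}\ \ (i\in\mathbb Z),\qquad\sigma_j\mapsto y_{j-1,j}.$$
By (R5),
$$x_{in+j}=y_{j-1,j}^{-1}\,x_{in+j-1}\,y_{j-1,j}\quad(0<j<n),\qquad y_{pq}=x_p^{-1}x_qx_p.$$
So $f$ is surjective. Moreover, every generator of $G$ is conjugate to some $f(t_i)$, and hence to $f(t_0)$ or $f(t_1)$.

### A left inverse of $f$

By Lemma 7, the relations (B1)–(B3) remain true in $B$ when $(t_0,t_1)$ is replaced by $(t_1,t_2)$. So there is an endomorphism $\theta$ of $B$ that fixes $\gamma$ and every $\sigma_j$, and sends each $t_i$ to $t_{i+1}$. It satisfies $\theta^e=\mathrm{id}$, so it is an automorphism. Define another automorphism $\rho$ of $B$ by
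$$\rho(b)=\alpha\,\theta^{-1}(b)\,\alpha^{-1},\qquad\text{where }\alpha=\gamma\,\sigma_1\cdots\sigma_{n-1}.$$
Since $\theta(\alpha)=\alpha$, the automorphisms $\rho$ and $\theta$ commute.

Form the elements $b_{ij}$ from the Artin sequence $(t_0,\sigma_1,\dots,\sigma_{n-1})$. For indices in $[0,n)$, put
$$X_p=b_{0,p+1}=(\sigma_1\cdots\sigma_p)^{-1}\,t_0\,(\sigma_1\cdots\sigma_p),\qquad Y_{pq}=b_{p+1,q+1}.$$
The band relations say that these elements satisfy all relations (R1)–(R5) with indices in $[0,n)$. Here (R4) and (R5) are the band relations (R2) and (R3) with first index $0$. These $Y_{pq}$ are words in the $\sigma_j$, so $\theta$ fixes them.

We compute the action of $\rho$ on the $X_p$. The relations (B1) give $\rho(\sigma_j)=\sigma_{j+1}$ for $1\le j\le n-2$. If $n\ge2$, then Lemma 7 and the identity $\gamma\sigma_1=\sigma_1^{-1}\omega$ give
$$\rho(t_0)=(\gamma\sigma_1)\,t_{-1}\,(\gamma\sigma_1)^{-1}=\sigma_1^{-1}t_0\sigma_1.$$
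Hence $\rho(X_p)=X_{p+1}$ for $0\le p\le n-2$. For every $n\ge1$ we also have
$$\rho(X_{n-1})=\gamma\,t_{-1}\gamma^{-1}=t_1=\theta(t_0).$$

We may therefore extend the notation consistently to all indices by setting
$$X_p=\rho^p(t_0)\quad(p\in\mathbb Z),\qquad Y_{pq}=X_p^{-1}X_qX_p\quad(p<q<p+n).$$
By construction, $\rho$ adds $1$ to all indices. Since $\theta$ commutes with $\rho$ and $\theta(X_0)=X_n$, the automorphism $\theta$ adds $n$ to all indices. Consequently
$$X_{p+en}=\theta^e(X_p)=X_p,\qquad Y_{p+n,q+n}=\rho^p\theta(Y_{0,q-p})=\rho^p(Y_{0,q-p})=Y_{pq}.$$
So the assignment $x_p\mapsto X_p$, $y_{pq}\mapsto Y_{pq}$ is well defined on the generators of $G$.

By applying $\rho^{-p}$, it suffices to check each relation when $p=0$. Then (R1)–(R5) have all their indices in $[0,n)$, so they are band relations. Relation (R6) holds because $X_{in}=t_i$ and $t_{i+1}t_i=\gamma$.

We obtain a homomorphism $g:G\to B$. The composite $gf$ fixes $t_0$, $t_1$ and every $\sigma_j$, so $f$ is injective. Thus $f$ is an isomorphism.

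Under this isomorphism, every generator of $M$ is conjugate to $t_0$ or $t_1$. It therefore maps to a reflection in $G(e,e,r)$. This completes the proof of Theorem 1. $\blacksquare$

**Remark (the case $e=1$).** The hypothesis $e\ge2$ is implicit in [BC1] and cannot be dropped. For $e=n=1$, the monoid is free on one generator and is trivially a Garside monoid for $B=\mathbb Z$. For $e=1$ and $n\ge2$, it is not Garside. Indeed, (R5) then gives two common multiples of $x_0$ and $x_1$ of length two, namely $x_1x_0=x_0y_{01}$ and $x_0x_1=x_1y_{1n}$. They are distinct, since the only words for the first are $y_{01}x_1$, $x_1x_0$ and $x_0y_{01}$. So $x_0$ and $x_1$ have no lcm.
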